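# The partition-free Landauer formula without asymptotic completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cornean, Gianesello and Zagrebnov proved that when a bias is switched on across a finite sample in equilibrium with two leads, the mean current converges to a Landauer integral. We give a short, self-contained proof of all four parts of their theorem. We first measure the current far from the sample. There, unitarity of a 2×2 matrix and the Riemann–Lebesgue lemma show that a lattice site is almost a wave packet of scattering solutions. Charge conservation then gives the mean current at every site. The proof needs neither asymptotic completeness nor any information on the spectrum of the coupled Hamiltonian. It covers zero temperature and does not use the original hypothesis of finitely many eigenvalues.

## 1. The theorem

### The model

We use the model of [1], with the lead hopping constant $t_L$ as the unit of energy. This loses no generality: in other units, energies and currents are multiplied by $t_L$, times are divided by $t_L$, and the transmittance is unchanged. Scalar products are linear in the second variable.

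Let $\Gamma$ be a finite set, and put
$$\mathcal H=\ell^2(\Gamma)\oplus\mathcal H_L,\qquad \mathcal H_L=\ell^2(\mathbb N_1)\oplus\ell^2(\mathbb N_2).$$
Lead $a\in\{1,2\}$ has sites $m_a$, $m\ge0$, and $P_a$ is the projection onto it. Let $H^S$ be any self-adjoint operator on $\ell^2(\Gamma)$, let $s_1,s_2\in\ell^2(\Gamma)$ be the basis vectors of the contact sites, and let $\tau>0$. Define
$$H_0=H^S+\sum_{a}\sum_{m\ge0}\big(|m_a\rangle\langle (m+1)_a|+|(m+1)_a\rangle\langle m_a|\big),$$
$$H^T=\tau\sum_a\big(|0_a\rangle\langle s_a|+|s_a\rangle\langle 0_a|\big),\qquad H=H_0+H^T.$$

Fix $v>0$, $t_1>0$ and a continuous real function $\phi$ with $\phi(t)=0$ for $t\le0$ and $\phi(t)=1$ for $t\ge t_1$. The state at time $t$ is
$$\rho(t)=U(t)f(H)U(t)^*,\qquad iU'(t)=(H+v\phi(t)P_1)U(t),\qquad U(0)=1.$$
In [1], $f$ is the Fermi–Dirac function. We allow any $f:\mathbb R\to[0,1]$ with finitely many discontinuities, which includes zero temperature.

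Write $e_n=|n_2\rangle$, and let $P_2^{(n)}$ project onto the sites $m_2$ with $m\ge n$. The current at site $n\ge 0$ is
$$I(t,n)=\operatorname{Tr}\big(\rho(t)j_n\big),\qquad j_n=i[H,P_2^{(n)}].$$
For $n\ge1$ we have $j_n=i(|e_{n-1}\rangle\langle e_n|-|e_n\rangle\langle e_{n-1}|)$, so
$$I(t,n)=2\operatorname{Im}\langle e_{n-1},\rho(t)e_n\rangle. \tag{1}$$

### The transmittance

Put
$$K=H+vP_1,\quad K_0=H_0+vP_1,\quad v_1=v,\quad v_2=0,\quad B_a=(v_a-2,\,v_a+2).$$
For $\lambda=v_a+2\cos k_a\in B_a$, with $0<k_a<\pi$, let $\Psi_a(\lambda)$ be the sequence supported on lead $a$ with values
$$\Psi_a(\lambda;m_a)=\frac{\sin((m+1)k_a)}{\sqrt{\pi\sin k_a}}.$$
Set $\Psi_a(\lambda)=0$ for $\lambda\notin B_a$. The Fourier sine series $\hat w_a(\lambda)=\langle\Psi_a(\lambda),w\rangle$ maps $\mathcal H_L$ unitarily onto $L^2(B_1)\oplus L^2(B_2)$. It turns $K_0$ into multiplication by $\lambda$, and $H_0$ into multiplication by $\lambda-v_a$.

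As in [1], let $\Phi_b(\lambda)$ solve the Lippmann–Schwinger equation
$$\Phi_b=\Psi_b+(\lambda+i0-K_0)^{-1}H^T\Phi_b, \tag{2}$$
read site by site, and define
$$\mathcal T_{12}(\lambda)=|\langle\Psi_1(\lambda),H^T\Phi_2(\lambda)\rangle|^2.$$
This vanishes outside $B_1\cap B_2$. We show below that (2) has a unique solution for all but countably many $\lambda$.

**Theorem.**

**(i)** *The limit $I_\infty=\lim_{T\to\infty}\frac1T\int_0^TI(t,n)\,dt$ exists and is independent of $n\ge0$, $t_1$ and $\phi$.*

**(ii)** *For each fixed $t\ge0$, $\ \lim_{n\to\infty}I(t,n)=0$.*

**(iii)** $\lim_{n\to\infty}\limsup_{t\to\infty}|I(t,n)-I_\infty|=0$.

**(iv)** *$I_\infty$ equals the Landauer integral*
$$L:=2\pi\int_{B_1\cap B_2}\big(f(\lambda-v)-f(\lambda)\big)\,\mathcal T_{12}(\lambda)\,d\lambda. \tag{3}$$

**The sign in (3).** The formula printed in [1] has the opposite sign, and is correct for the observable $-j_n$. The observable $j_n$ measures particles entering lead 2, and this flow is nonnegative when the Fermi level of lead 1 is raised.

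The discrepancy comes from two slips in [1]. The relation $i(T-T^*)=2\pi T^*T$ used there gives $\operatorname{Im}t_{22}\le0$, not $\ge0$. Also, in the proof of (iv), a resolvent in the antilinear slot of a scalar product is not conjugated. Our sign agrees with the corresponding formulas in [3, 8].

## 2. Previous work and what is new

The partition-free setting goes back to Cini [9]; see also Stefanucci and Almbladh [10]. The theorem is due to Cornean, Gianesello and Zagrebnov [1], who assume in (iii) that $K$ has finitely many eigenvalues. To my knowledge, theirs is the only previous proof of all four statements. It imports three substantial results:

1. existence and completeness of wave operators, from trace-class scattering theory;
2. absence of singular continuous spectrum for $K$, from [2];
3. stationary scattering theory, which links the wave operators to (2) and gives the optical theorem.

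It then treats the point and continuous spectrum separately. Part (ii) has its own proof, using a thermodynamic limit, Dyson series and a propagation estimate.

Proofs of related results use comparable tools. Nenciu [3] gives a short passage from the steady state to the Landauer formula, taking the steady state and stationary scattering theory as input. The general theorems in [4, 5] use trace-class scattering theory, and [6] uses geometric scattering theory. The papers [7, 8] allow interactions, and [7] includes the partition-free setting. Both rely on dispersive estimates and exclude bound states.

**What is new** is a proof that uses none of the three imported results. It reverses the order of [1]: we prove (iii) first, with the explicit value (3), and deduce (i) and (iv) from charge conservation. For (iii) it is enough that $e_n$ lie close to the range of one wave operator when $n$ is large. This is the one-line computation (10), and it replaces both completeness and the spectral analysis of $K$. Part (ii) follows from the same lemma that removes the dependence on the switching.

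Beyond basic operator theory, we use only sine series, the Riemann–Lebesgue lemma, Weierstrass approximation, the isolation of zeros of analytic functions, and one integration by parts.

The proof also gives two small improvements.

- Part (iii) is proved without a hypothesis on eigenvalues, and with the explicit bound (12).
- Zero temperature is covered. It is allowed in the setup of [1], but the proof there uses compactness of $f(H)-f(H_0)$. For step functions, such compactness can fail even under rank-one perturbations [11].

**Borrowed ideas.** Evaluating a current far from the scatterer is classical [12, 13] and is used rigorously in [6, 14]. That distant states are nearly scattering states is the idea behind Enss's method [15]. Lemma 1 is the standard Feshbach reduction (see [2]) with the Mahaux–Weidenmüller form of the scattering matrix [16]. The use of compactness in Lemma 3 comes from [1]. Everything we need from these sources is proved below.

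## 3. Three lemmas

### Stationary solutions

For $\operatorname{Im}z>0$, let $\zeta_a(z)$ be the root of $\zeta+\zeta^{-1}=z-v_a$ with $|\zeta|<1$. Then $\operatorname{Im}\zeta_a<0$, and substitution shows that
$$(z-K_0)^{-1}|0_a\rangle=\sum_{m\ge0}\zeta_a^{m+1}|m_a\rangle .$$
The function $\zeta_a$ continues analytically across the real axis, except at the band edges $v_a\pm2$. It equals $e^{-ik_a}$ on $B_a$. At real points outside $\overline{B_a}$ it is real, with $0<|\zeta_a|<1$.

On $\ell^2(\Gamma)$ consider the matrix
$$M(z)=z-H^S-\tau^2\sum_a\zeta_a(z)|s_a\rangle\langle s_a| .$$
For $\operatorname{Im}z>0$ its imaginary part is positive definite, so it is invertible. By analyticity, the real zeros of $\det M$ can accumulate only at band edges. Let $Z$ consist of these zeros, the band edges and the eigenvalues of $H^S$. This set is closed and countable. From now on $\lambda\in\mathbb R\setminus Z$.

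**Lemma 1.** *Equation (2) has a unique solution, and $K\Phi_b=\lambda\Phi_b$ site by site. Its restriction $u_b$ to $\Gamma$ is smooth in $\lambda$, and*
$$\Phi_b(\lambda;m_a)=\Psi_b(\lambda;m_a)+\tau\langle s_a,u_b\rangle\,\zeta_a^{m+1}. \tag{4}$$
*There is a unitary $2\times2$ matrix $S(\lambda)$, smooth in $\lambda$, such that*
$$|S_{21}|^2=1-|S_{22}|^2=4\pi^2\mathcal T_{12} \tag{5}$$
*and, for $\lambda=2\cos k\in B_2$,*
$$\Phi_b(\lambda;n_2)=\frac{\delta_{2b}\,e^{i(n+1)k}-S_{2b}\,e^{-i(n+1)k}}{2i\sqrt{\pi\sin k}}. \tag{6}$$

*Proof.* Put $c_a=H^T\Psi_a$. Thus $c_a=\tau\sqrt{(\sin k_a)/\pi}\;s_a$ on $B_a$, and $c_a=0$ elsewhere.

On the leads, (2) is exactly (4). On the sample, it says $(\lambda-H^S)u_b=\tau\sum_a\Phi_b(\lambda;0_a)s_a$, which by (4) is $Mu_b=c_b$. So there is a unique solution, with $u_b=M^{-1}c_b$. Applying $\lambda-K_0$ to (2) gives $K\Phi_b=\lambda\Phi_b$.

Let $C$ be the matrix with columns $c_1,c_2$, and set $S=1-2\pi i\,C^*M^{-1}C$. Its entries are $S_{ab}=\delta_{ab}-2\pi i\langle c_a,u_b\rangle$. Substituting this into (4) gives (6). Since $\langle\Psi_1,H^T\Phi_2\rangle=\langle c_1,u_2\rangle$, we also have $|S_{12}|^2=4\pi^2\mathcal T_{12}$.

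Finally, $M-M^*=2\pi i\,CC^*$, and hence
$$S^*S-1=2\pi i\,(M^{-1}C)^*\big(M-M^*-2\pi i\,CC^*\big)M^{-1}C=0 .$$
So the second row and the second column of $S$ are unit vectors, which gives (5). ∎

### Wave packets

Let $\mathcal D$ be the set of $w\in\mathcal H_L$ with $\hat w_b\in C_c^\infty(B_b\setminus Z)$ for $b=1,2$. It is dense in $\mathcal H_L$, because $Z$ is closed and has measure zero.

**Lemma 2.** *The formula $\Omega w=\sum_b\int\hat w_b(\lambda)\Phi_b(\lambda)\,d\lambda$, read site by site for $w\in\mathcal D$, extends to an isometry $\Omega:\mathcal H_L\to\mathcal H$. For every $w\in\mathcal H_L$,*
$$\|e^{itK}\Omega w-e^{itK_0}w\|\to0\qquad(t\to+\infty). \tag{7}$$

*Proof.* For $w\in\mathcal D$ and $t\ge0$, put $\psi_t=\sum_b\int e^{it\lambda}\hat w_b\Phi_b\,d\lambda$. By (4), the value of $\psi_t-e^{itK_0}w$ at the site $(m-1)_a$ has the form
$$R(t,m)=\int g(\lambda)\,e^{it\lambda}\zeta_a(\lambda)^m\,d\lambda,$$
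where $g\in C_c^\infty(\mathbb R\setminus Z)$ does not depend on $t$ or $m$. The finitely many values on $\Gamma$ have the same form with $m=0$.

Let $\eta=\zeta_a'/\zeta_a=(\zeta_a-\zeta_a^{-1})^{-1}$. It equals $i/(2\sin k_a)$ on $B_a$, and is real and nonzero elsewhere. In both cases $\operatorname{Im}\eta\ge0$, so
$$|it+m\eta|^2\ge t^2+m^2|\eta|^2\ge c\,(t+m)^2$$
on the support of $g$, for some $c>0$. For $t+m\ge1$, integration by parts and $|\zeta_a|\le1$ give
$$|R(t,m)|\le\int\Big|\Big(\frac{g}{it+m\eta}\Big)'\Big|\,d\lambda
=\int\Big|\frac{g'}{it+m\eta}-\frac{m\,g\,\eta'}{(it+m\eta)^2}\Big|\,d\lambda
\le\frac{\text{const}}{1+t+m}.$$
For $t+m<1$ the final bound is trivial. Squaring and summing over the sites shows that $\psi_t\in\mathcal H$ and $\|\psi_t-e^{itK_0}w\|\to0$.

Each row of $K$ has finitely many nonzero entries, and $K\Phi_b=\lambda\Phi_b$. Therefore $K^q\psi_0=\sum_b\int\lambda^q\hat w_b\Phi_b\,d\lambda$ for all $q\ge0$. Summing the exponential series gives $\psi_t=e^{itK}\psi_0=e^{itK}\Omega w$.

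This proves (7) on $\mathcal D$. Since both groups are unitary, (7) forces $\|\Omega w\|=\|w\|$. Both statements extend to $\mathcal H_L$ by density. ∎

Thus $\Omega$ is a Møller wave operator. We will not need to identify its range.

### The state far from the sample

**Lemma 3.** *Fix $t\ge0$. Suppose that $x_r\in\mathcal H_L$ tends weakly to $0$ as $r\to\infty$, and that $|(\widehat{x_r})_a|^2\le\sigma_a$ for fixed functions $\sigma_a\in L^1(B_a)$. Then*
$$\|(\rho(t)-f(H_0))x_r\|\to0 .$$

*Proof.* We have $\rho(t)=f(A)$ with $A=U(t)HU(t)^*$. Since $P_1$ commutes with $H_0$,
$$U(t)^*H_0U(t)-H=-H^T+i\int_0^tU(s)^*[H^T,H_0]U(s)\,ds .$$
The right side is compact, because $H^T$ has finite rank. Conjugating by $U(t)$ shows that $A-H_0$ is compact. Hence $g(A)-g(H_0)$ is compact for every polynomial $g$, and by Weierstrass approximation for every continuous $g$. This proves the lemma for continuous $f$.

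For general $f$ and $\varepsilon>0$, choose continuous functions $g,h$ with
$$|f-g|\le h,\qquad\sum_a\int_{B_a}h(\lambda-v_a)^2\sigma_a(\lambda)\,d\lambda\le\varepsilon^2 .$$
To do so, obtain $g$ from $f$ by linear interpolation across small intervals around the discontinuities. Take $0\le h\le1$ equal to $1$ on these intervals and supported in slightly larger ones.

For $X=A$ or $X=H_0$, the functional calculus and the continuous case give
$$\|(f-g)(X)x_r\|\le\|h(X)x_r\|=\|h(H_0)x_r\|+o(1)\le\varepsilon+o(1).$$
Since $(g(A)-g(H_0))x_r\to0$, we get $\limsup_r\|(f(A)-f(H_0))x_r\|\le2\varepsilon$. ∎

## 4. Proof of the theorem

### Part (ii)

The vectors $e_n$ tend weakly to $0$. Their sine transforms are real, with squares at most $1/(\pi\sin k_2)\in L^1(B_2)$. In particular $\langle e_{n-1},f(H_0)e_n\rangle$ is real. By (1) and Lemma 3,
$$I(t,n)=2\operatorname{Im}\langle e_{n-1},(\rho(t)-f(H_0))e_n\rangle\to0\qquad(n\to\infty).$$

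### Parts (i), (iii) and (iv)

**Step 1. The state converges on wave packets.** Let $w,w'\in\mathcal H_L$. The vectors $x_r=e^{irK_0}w$ tend weakly to $0$ by the Riemann–Lebesgue lemma, and $|(\widehat{x_r})_a|=|\hat w_a|$. So Lemma 3 applies to them.

For $r\ge0$ we have $\rho(t_1+r)=e^{-irK}\rho(t_1)e^{irK}$. Using (7), then Lemma 3 and $[K_0,H_0]=0$, we find as $r\to\infty$
$$\begin{aligned}
\langle\Omega w',\rho(t_1+r)\Omega w\rangle&=\langle e^{irK_0}w',\rho(t_1)e^{irK_0}w\rangle+o(1)\\
&=\langle w',f(H_0)w\rangle+o(1).
\end{aligned} \tag{8}$$

**Step 2. A distant site is almost a wave packet.** Put $w_n=\Omega^*e_n$. For all $w\in\mathcal D$,
$$\langle w_n,w\rangle=(\Omega w)(n_2)=\sum_b\int\Phi_b(\lambda;n_2)\,\hat w_b(\lambda)\,d\lambda .$$
Hence
$$(\widehat{w_n})_b(\lambda)=\overline{\Phi_b(\lambda;n_2)}\quad\text{for almost every }\lambda. \tag{9}$$
On $B_2$, equation (6) and $|S_{21}|^2+|S_{22}|^2=1$ give
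$$\sum_b|\Phi_b(\lambda;n_2)|^2=\frac{1-\operatorname{Re}\big(S_{22}\,e^{-2i(n+1)k}\big)}{2\pi\sin k}.$$
By (9), the integral of this over $B_2$ is at most $\|w_n\|^2$. Since $\Omega$ is an isometry and $|d\lambda|=2\sin k\,dk$,
$$\|e_n-\Omega w_n\|^2=1-\|w_n\|^2\le\frac1\pi\operatorname{Re}\int_0^\pi S_{22}(2\cos k)\,e^{-2i(n+1)k}\,dk=:d_n. \tag{10}$$
As $|S_{22}|\le1$, the Riemann–Lebesgue lemma gives $d_n\to0$.

**Step 3. These wave packets give exactly the Landauer current.** For $n\ge1$ put
$$J_b(\lambda)=2\operatorname{Im}\Big(\Phi_b(\lambda;(n-1)_2)\,\overline{\Phi_b(\lambda;n_2)}\Big).$$
On $B_2$, insert (6). The two cross terms in the product are complex conjugates of each other, so
$$J_b=\frac{|S_{2b}|^2-\delta_{2b}}{2\pi}.$$
By (5), $J_1=-J_2=2\pi\mathcal T_{12}$. This identity also holds outside $B_2$. There $\mathcal T_{12}=0$, and $J_b=0$ by (4) because $\zeta_2$ is real. Therefore (9) gives
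$$2\operatorname{Im}\langle w_{n-1},f(H_0)w_n\rangle=\sum_b\int f(\lambda-v_b)J_b(\lambda)\,d\lambda=L. \tag{11}$$

Now replace $e_{n-1}$ and $e_n$ in (1) by $\Omega w_{n-1}$ and $\Omega w_n$. All four vectors have norm at most $1$, and $\|\rho(t)\|\le1$, so (10) bounds the error uniformly in $t$. By (8) and (11), the resulting expression tends to $L$ as $t\to\infty$. Thus
$$\limsup_{t\to\infty}|I(t,n)-L|\le2\big(\sqrt{d_{n-1}}+\sqrt{d_n}\big)\xrightarrow[n\to\infty]{}0. \tag{12}$$

**Step 4. Charge conservation.** Fix $n\ge0$ and let $N>n$. The charge between the two measuring points,
$$Q(t)=\operatorname{Tr}\big(\rho(t)(P_2^{(n)}-P_2^{(N)})\big),$$
lies in $[0,N-n]$. The projection here has finite rank and commutes with $P_1$. So the equation for $U$ and cyclicity of the trace give $Q'(t)=I(t,n)-I(t,N)$.

The averages of $I(\cdot,n)$ and $I(\cdot,N)$ over $[0,T]$ therefore differ by at most $(N-n)/T$. Hence
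$$\limsup_{T\to\infty}\Big|\frac1T\int_0^TI(t,n)\,dt-L\Big|\le\limsup_{t\to\infty}|I(t,N)-L| .$$
Let $N\to\infty$. By (12), the ergodic limit exists and equals $L$, which does not depend on $n$, $t_1$ or $\phi$. This proves (i) and (iv), and (12) is then (iii). ∎
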